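\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\st}{\ ;\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\sob}{\mathscr{H}}
\newcommand{\LL}{\underline{\Lambda}}
\newcommand{\om}{\pmb{\omega}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
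\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}

\title[Solvability of tube structures in every degree]{Criteria for the global solvability of tube structures in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the differential complex of a tube structure on $M\times\TT^m$ has closed range in a prescribed degree, for any compact oriented $M$ and any corank $m$. For all smooth complex structures, closed range is equivalent to a polynomial lower bound on the non-zero singular values of explicit simplicial matrices. For real structures, and more generally when the imaginary part is real-analytic, this is a Diophantine condition relative to finitely many cohomology jump loci. In the first and last degrees we obtain a geometric criterion with no hypothesis on the structure. Examples show that solvability of a real structure in one degree does not govern the others, and disprove a finiteness conjecture of Ara\'ujo, Ferra, Jahnke and Ragognette.
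\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the closedness of the range of the operators in the complex attached to a tube structure. Partial Fourier series turn that complex into a sequence of elliptic complexes on the base. We replace each of these by a finite simplicial one, at a cost that is only polynomial in the frequency, and read solvability off the resulting matrices.

Fix a compact, connected, oriented smooth manifold $M$ of dimension $n$, and an $m$-tuple $\om=(\omega_1,\dots,\omega_m)=a+ib$ of smooth closed $1$-forms on it, with $a$ and $b$ real. On $\Omega\dfn M\times\TT^m$ they define the operators
\begin{equation}\label{eq:dprime}
\dd'\dfn\dd_t+\sum_{k=1}^m\omega_k\wedge\frac{\partial}{\partial x_k}:
\cinfty(\Omega;\LL^q)\longrightarrow\cinfty(\Omega;\LL^{q+1}),\qquad 0\le q\le n-1,
\end{equation}
where $\LL^q$ is the pullback of the bundle $\Lambda^q$ of $q$-forms on $M$. We write $(S_q)$ for the global solvability of \eqref{eq:dprime}, that is, for the statement that its range is closed.

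Ara\'ujo, Ferra, Jahnke and Ragognette \cite{afjr} proved that $(S_q)$ is equivalent to a weak form of global hypoellipticity. They also decided when it holds for $b=0$ and $q=0$, extending \cite{bcm,bcp}. For real structures, intermediate degrees have been treated on tori \cite{bp,dm}, on compact Lie groups \cite{lie}, and for rational forms in corank one \cite{advn}. For complex structures of corank one, Hounie and Zugliani \cite{hz17,hz19} settled the first and last degrees in the real-analytic category; see also \cite{bknz}. The study of exact forms goes back to \cite{treves,cah}.

We first show, with no hypothesis on $\om$, $m$ or $q$, that $(S_q)$ is equivalent to a polynomial lower bound for the non-zero singular values of weighted coboundary matrices (Theorem~\ref{thm:main}). When $b$ is real-analytic, the matrices can be taken of bounded size, and $(S_q)$ becomes a Diophantine condition (Theorem~\ref{thm:analytic}). For real structures the condition is as follows. Let $z_\xi$ be the character $\gamma\mapsto\exp(i\int_\gamma\xi\cdot a)$, and let
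\[
\EE_q(z)\dfn\sum_{j\le q}(-1)^{q-j}\dim H^j(M;z)
\]
be the truncated Euler characteristic of $M$ with coefficients twisted by a unitary character $z$. Then $(S_q)$ holds if and only if, for some $N$,
\begin{equation}\label{eq:DC}
\dist\big(z_\xi,\{z\st\EE_q(z)>\EE_q(z_\xi)\}\big)\ge(2+|\xi|)^{-N},\qquad\forall\xi\in\Z^m
\end{equation}
(Theorem~\ref{thm:real}). The case $q=0$ is \cite[Theorem~5.12]{afjr}. In corank one, with $b$ real-analytic, there is a criterion of the same shape involving the Morse numbers of $b$ (Theorem~\ref{thm:corank1}). It solves in every degree the problem of \cite{hz17,hz19}.

In Section~\ref{sec:first} we return to smooth complex structures of any corank, and characterize $(S_0)$, $(S_{n-1})$ and global hypoellipticity by means of paths in $M$ (Theorem~\ref{thm:first}). When $M$ is a surface this covers all degrees.

Section~\ref{sec:ex} contains examples. On a $5$-manifold we find real structures for which $(S_q)$ holds exactly for even $q$, or exactly for odd $q$. On Lie groups, by contrast, $(S_0)$ implies every $(S_q)$ for real structures \cite{lie}. The same manifold refutes the conjecture in \cite{afjr} that a finite dimensional $H^q_{\dd'}(\cinfty(\Omega))$ must be isomorphic to $H^q_{\mathrm{dR}}(M)$. Finally, for merely smooth $b$ and $0<q<n-1$ our criterion remains a quantitative one. A last example shows that the expected homological condition cannot replace it.

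Our method has antecedents outside the subject. Small eigenvalues of Witten Laplacians were described through filtered cohomology, for one exact form, by Le Peutrec, Nier and Viterbo \cite{lnv}. Twisted Morse--Novikov inequalities appear in \cite{bf}. Subanalytic geometry was applied to local solvability in \cite{ct}.

\section{Preliminaries}

\subsection{Notation and partial Fourier series}

Put $\jx\dfn2+|\xi|$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le\jx^NB$ with $N$ independent of $\xi\in\Z^m$ and of the forms or cochains involved. Constants $C,c>0$ are independent of $\xi$ as well. The $\mathscr C^k$ norm is $\|\cdot\|_k$, and the distance to the empty set is $+\infty$.

The Fourier coefficients in $x$ satisfy $\widehat{(\dd'u)}_\xi=\dd'_\xi\hat u_\xi$, where
\[
\dd'_\xi\dfn\dd+i(\xi\cdot\om)\wedge{}
\]
is an elliptic complex on $M$. We denote its cohomology by $H^q_\xi$ and set
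\[
\EE_q(\xi)\dfn\sum_{j\le q}(-1)^{q-j}\dim H^j_\xi,\qquad
\Gamma_{\om}\dfn\{\xi\in\Z^m\st H^0_\xi\ne0\}.
\]
We use the following facts from \cite[Sections~3, 4 and~7]{afjr}.
\begin{enumerate}
\item[(F1)] A smooth $f$ lies in the closure of the range of \eqref{eq:dprime} if and only if every $\hat f_\xi$ is $\dd'_\xi$-exact.
\item[(F2)] $\Gamma_{\om}$ is the group of those $\xi$ for which $\xi\cdot b$ is exact and the periods of $\xi\cdot a$ lie in $2\pi\Z$.
\item[(F3)] If the only distributions killed by $\dd'$ are constants, then $(S_0)$ is equivalent to the global hypoellipticity of $\dd'$ on functions.
\item[(F4)] If $(S_{q-1})$ holds and $H^q_\xi=0$ for all but finitely many $\xi$, then the cohomology $H^q_{\dd'}(\cinfty(\Omega))$ of \eqref{eq:dprime} is isomorphic to $\bigoplus_\xi H^q_\xi$.
\end{enumerate}

\subsection{Solvability as a polynomial estimate}

Let $\nu_q(\xi)^2$ be the least positive eigenvalue of $(\dd'_\xi)^*\dd'_\xi$ on $q$-forms, for a fixed Riemannian metric. The following argument is standard.

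\begin{Prop}\label{prop:est}
The following are equivalent:
\begin{enumerate}
\item $(S_q)$ holds;
\item there is $k$ such that every $\dd'_\xi$-exact $f\in\cinfty(M;\Lambda^{q+1})$ equals $\dd'_\xi u$ for a smooth $u$ with $\|u\|_0\lesssim\|f\|_k$;
\item $\nu_q(\xi)\gtrsim1$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(1)\Rightarrow(2)$. By the Open Mapping Theorem there are $C,k$ such that every $F$ in the range has a preimage $U$ with $\|U\|_0\le C\|F\|_k$. Apply this to $F=e^{ix\xi}f$ and take the $\xi$-th Fourier coefficient.

$(2)\Rightarrow(3)$. Let $P\dfn\dd'_\xi+(\dd'_\xi)^*$. Ellipticity of $\dd+\dd^*$ gives the Sobolev estimates
\begin{equation}\label{eq:ell}
\|v\|_{\sob^{j+1}}\le C_j\big(\|Pv\|_{\sob^j}+\jx\|v\|_{\sob^j}\big).
\end{equation}
We may assume $\nu\dfn\nu_q(\xi)\le1$. Let $u$ be a corresponding eigenform of unit $L^2$ norm, and $f\dfn\dd'_\xi u$. Then $v\dfn u+f/\nu$ satisfies $Pv=\nu v$. By \eqref{eq:ell} and Sobolev embedding, $\|f\|_k\lesssim\nu$. Since $u\perp\ker\dd'_\xi$, every preimage of $f$ has $L^2$ norm at least $1$. Hence $1\lesssim\nu$.

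$(3)\Rightarrow(1)$. Let $f$ be in the closure of the range. By (F1) and Hodge theory, $\hat f_\xi=\dd'_\xi u_\xi$ with $u_\xi$ smooth and orthogonal to $\ker\dd'_\xi$. Then $Pu_\xi=\hat f_\xi$ and $\|u_\xi\|_{L^2}\lesssim\|\hat f_\xi\|_{L^2}$. By \eqref{eq:ell}, every Sobolev norm of $u_\xi$ decays rapidly in $\xi$. So the $u_\xi$ are the Fourier coefficients of a smooth preimage of $f$.
\end{proof}

\begin{Cor}\label{cor:dual}
$(S_q)$ is equivalent to $(S_{n-1-q})$.
\end{Cor}

\begin{proof}
By Stokes' Theorem, $\int\dd'_\xi f\wedge g=\pm\int f\wedge\dd'_{-\xi}g$. So the antilinear Hodge star conjugates $(\dd'_\xi)^*$ to $\pm\dd'_{-\xi}$, and $\nu_q(\xi)=\nu_{n-1-q}(-\xi)$.
\end{proof}

\subsection{Singular values and rank}

Let $s_k(A)$ be the $k$-th largest singular value of a matrix $A$; it is $1$-Lipschitz in $A$. Let $s_+(A)$ be the least positive one.

\begin{Lem}\label{lem:loj}
Let $X\subset\C^d$ be compact and semialgebraic, and let the entries of $A(w)$ be polynomials in $w,\bar w$. Put
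\[
\Delta_k(w)\dfn\min\big\{1,\dist(w,\{w'\in X\st\rank A(w')<k\})\big\}.
\]
Then $C^{-1}\Delta_k(w)^C\le s_k(A(w))\le C\Delta_k(w)$ on $X$, for some $C$.
\end{Lem}

\begin{proof}
Both $\Delta_k$ and $s_k\circ A$ are continuous and semialgebraic, and they have the same zeros. The first inequality is thus \L ojasiewicz's \cite[Corollary~2.6.7]{bcr}. The second holds because $s_k\circ A$ is bounded and Lipschitz.
\end{proof}

\section{Reduction to simplicial cochains}

\subsection{Adapted triangulations}

Embed $M$ in some $\R^p$, and let $\pr$ be the smooth projection of a tubular neighborhood onto $M$. A finite simplicial complex $K$ with vertex set $V$ is realized as $|K|\subset\R^V$ by barycentric coordinates. The \emph{carrier} of a point is the smallest closed simplex containing it. Closed $1$-forms are integrated along continuous paths by means of local primitives.

\begin{Def}\label{def:adapted}
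A family of homeomorphisms $h_\xi:|K_\xi|\to M$, $\xi\in\Z^m$, is \emph{adapted} to $b$ if:
\begin{enumerate}
\item[(T1)] the number of vertices of $K_\xi$ is $\lesssim1$;
\item[(T2)] for every $N$ there is $N'$ such that, for all $\xi$, both $h_\xi$ and $h_\xi^{-1}$ send points at distance $\le\jx^{-N'}$ to points at distance $\le\jx^{-N}$;
\item[(T3)] on each simplex, a primitive of $\xi\cdot b$ composed with $h_\xi$ differs by at most $C$ from the affine function having the same values at the vertices.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:fine}
For every smooth $b$ there is an adapted family of smooth triangulations such that the primitives of $\xi\cdot b$ oscillate by at most $1$ on each simplex. If $b=0$, a single smooth triangulation serves for all $\xi$.
\end{Lem}

\begin{proof}
Fix a smooth triangulation; it is bi-Lipschitz. Let $K_\xi$ be its $j$-th barycentric subdivision, $j=\lceil C\log\jx\rceil$. There are $O((n+1)!^j)$ simplices, of diameter $O((n/(n+1))^j)$ in $M$. For large $C$ this gives (T1), the bound on the oscillation, and hence (T3).

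Each subdivision distorts the path metric of the realization by a factor depending only on $n$. At small distances the path metric and the Euclidean one are comparable, with constants depending only on $n$: join two nearby points through the common face of their carriers. Thus $h_\xi^{\pm1}$ have Lipschitz constants $\lesssim1$, which gives (T2).
\end{proof}

Fix an adapted family and number the vertices of each $K_\xi$. For adjacent vertices, write $v\prec v'$ if $\int_{vv'}\xi\cdot b>0$, or if this integral vanishes and $v$ has the smaller number. This totally orders each simplex, and we always list vertices increasingly. Let $X_\xi$ be the compact semialgebraic set of all complex vectors $w=(w_{vv'})_{v\prec v'}$ such that
\[
|w_{vv'}|\le1\ \text{ on each edge},\qquad w_{vv'}w_{v'v''}=w_{vv''}\ \text{ on each triangle}.
\]
For $w\in X_\xi$ and a complex function $c$ on the $q$-simplices, define
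\begin{equation}\label{eq:delta}
(\delta^q(w)c)(v_0\cdots v_{q+1})\dfn w_{v_0v_1}\,c(v_1\cdots v_{q+1})+\sum_{j=1}^{q+1}(-1)^jc(v_0\cdots\widehat{v_j}\cdots v_{q+1}).
\end{equation}
Then $\delta(w)$ is a cochain complex. Let $\EE_q(w)\dfn\sum_{j\le q}(-1)^{q-j}\dim H^j(\delta(w))$. If $n_j$ is the number of $j$-simplices, counting dimensions gives
\begin{equation}\label{eq:rank}
\rank\delta^q(w)=\sum_{j\le q}(-1)^{q-j}n_j-\EE_q(w).
\end{equation}
The tube structure singles out the point and the matrices
\[
w_\xi\dfn\Big(\exp i\int_{vv'}\xi\cdot\om\Big)_{v\prec v'}\in X_\xi,\qquad\delta^q_\xi\dfn\delta^q(w_\xi).
\]

\begin{Thm}\label{thm:main}
For every smooth $\om$, every adapted family and every $q\in\{0,\dots,n-1\}$,
\[
(S_q)\iff s_+(\delta^q_\xi)\gtrsim1.
\]
\end{Thm}

\subsection{A de Rham theorem with polynomial bounds}

The theorem rests on the following comparison.

\begin{Prop}\label{prop:dR}
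For each $\xi$ there are chain maps $I$, from the complex $\dd'_\xi$ to the complex $\delta_\xi$, and $W$, in the opposite direction, and an operator $H$ on smooth forms, such that
\[
IW=\id,\qquad\id-WI=\dd'_\xi H+H\dd'_\xi,
\]
and, for every $k$,
\[
\|Iu\|_\infty\lesssim\|u\|_0,\qquad\|Hu\|_0\lesssim\|u\|_0,\qquad\|Wc\|_k\lesssim\|c\|_\infty.
\]
In particular, $\EE_q(w_\xi)=\EE_q(\xi)$.
\end{Prop}

\begin{proof}
Write $K=K_\xi$, $h=h_\xi$ and $h^{-1}=\mu=(\mu_v)_{v\in V}$. Lift the ordered triangulation to the universal covering $\pi:\tilde M\to M$; lifted maps keep their names. Let $\dd\psi=\pi^*(\xi\cdot\om)$ and $\Phi\dfn\operatorname{Im}\psi$. Let $\bar\Phi$ be affine on each simplex and equal to $\Phi\circ h$ at the vertices. By (T3), $|\Phi\circ h-\bar\Phi|\le C$.

The substitutions
\[
U=e^{i\psi}\pi^*u,\qquad\tilde c(v_0\cdots v_q)=e^{i\psi(h(v_0))}c(\pi(v_0\cdots v_q))
\]
turn $\dd'_\xi$ and $\delta_\xi$ into the ordinary differentials, acting on forms and cochains that transform under the deck group as $e^{i\psi}$ does. Moreover,
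\begin{equation}\label{eq:norms}
\|u\|_0=\sup e^\Phi|U|,\qquad\|c\|_\infty=\sup_\sigma e^{\min_\sigma\bar\Phi}|\tilde c(\sigma)|.
\end{equation}
All operators below will commute with the deck group. The difficulty is that $h$ is not smooth and that $e^\Phi$ may vary exponentially on one simplex. We therefore only move points in ways that lower $\Phi$ by a bounded amount.

\emph{Step 1: a smooth map $g:M\to|K|$.}
By (T2), an edge splits into $\lesssim1$ pieces whose images lie in small balls. So the oscillation of $\bar\Phi$ on any simplex is at most $\jx^{N_1}$, for some $N_1$. Put $\epsilon\dfn\jx^{-N_1}/(4n+4)$. By (T2) and mollification, there are smooth $\mu'_v$ with $|\mu'_v-\mu_v|<\epsilon$ and $\|\mu'_v\|_k\lesssim1$ for each $k$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Set
\[
\chi_v\dfn\chi(\mu'_v/\epsilon),\qquad\lambda_v\dfn\chi_v\prod_{v'\succ v}(1-\chi_{v'}).
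\]
On $\supp\chi_v$ we have $\mu_v>\epsilon$. Hence near a point $t$ only vertices of the carrier of $\mu(t)$ contribute. There are at most $n+1$ of these, so $\|\lambda_v\|_k\lesssim1$. They are totally ordered, and one of them has $\mu_v(t)\ge4\epsilon$, hence $\chi_v(t)=1$. Therefore $\sum_v\lambda_v=1-\prod_v(1-\chi_v)=1$.

Let $g\dfn(\lambda_v)_{v\in V}$, and let $\sigma(t)$ be the simplex spanned by those $v$ with $t\in\supp\lambda_v$. It is a face of the carrier of $\mu(t)$, and $g$ maps a neighborhood of $t$ smoothly into it. We lift $g(t)$ and $\sigma(t)$ inside the lifted carrier.

If $v\in\sigma(t)$, then $\mu_{v'}(t)<4\epsilon$ for all $v'\succ v$. Thus $\bar\Phi(\mu(t))\le\bar\Phi(v)+1$, and
\begin{equation}\label{eq:up}
\min_{\sigma(t)}\bar\Phi\ge\Phi(t)-C,\qquad t\in\tilde M.
\end{equation}

\emph{Step 2: a piecewise smooth map $h_1:|K|\to M$.}
Let $\eta\dfn\jx^{-N_2}$, with $N_2\ge1$ large. On each simplex consider the Bernstein polynomial
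\[
\hat h(y)\dfn\sum_{v_1,\dots,v_l}y_{v_1}\cdots y_{v_l}\,h\Big(\frac{v_1+\dots+v_l}{l}\Big)\in\R^p,
\]
where the $v_i$ run over its vertices. These polynomials agree on common faces, and their first derivatives are $O(l)$. The mean of $l$ independent vertices with law $y$ has mean square distance at most $1/l$ from $y$. By Chebyshev's inequality and (T2), $|\hat h-h|\le\eta$ for some $l\lesssim1$.

Put $h_s\dfn\pr((1-s)h+s\hat h)$, and lift $h_1$ along this homotopy. Since $|\dd\Phi|\le C\jx$,
\begin{equation}\label{eq:h1}
|\Phi\circ h_1-\bar\Phi|\le C,\qquad|Dh_1|\lesssim1.
\end{equation}
For large $N_2$, (T2) gives $|\mu(h_s(y))-y|<\epsilon$. Then $y_v=0$ implies $\lambda_v(h_s(y))=0$. So each $g\circ h_s$ maps every closed simplex into itself, and by continuity in $s$ the same is true on the covering.

\emph{Step 3: a homotopy.}
The map $G_0(s,t)\dfn h((1-s)\mu(t)+sg(t))$ joins $\id$ to $h\circ g$, and has a modulus of continuity as in (T2). By \eqref{eq:up}, $\Phi(G_0(s,t))\ge\Phi(t)-C$. Mollify it to obtain a smooth $G_1:[0,1]\times M\to\R^p$ with $|G_1-G_0|\le\eta$ and $\|G_1\|_1\lesssim1$. Then
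\[
G(s,t)\dfn\pr\big[G_1(s,t)+(1-s)(t-G_1(0,t))+s(h_1(g(t))-G_1(1,t))\big]
\]
is a smooth homotopy from $\id$ to $h_1\circ g$, within $C\eta$ of $G_0$. Its lift therefore joins the lifted maps, and
\begin{equation}\label{eq:G}
\Phi(G(s,t))\ge\Phi(t)-C,\qquad|DG|\lesssim1.
\end{equation}

\emph{Step 4: the operators.}
We recall the simplicial de Rham theorem of Whitney and Dupont \cite[Chapter~2]{dupont}. On an ordered simplicial complex, integration $\mathcal I$ is a chain map from piecewise smooth forms to cochains. The Whitney forms give a chain map $\mathcal W$ with $\mathcal I\mathcal W=\id$, and $\id-\mathcal W\mathcal I=\dd\mathcal S+\mathcal S\dd$. These operators are defined simplex by simplex, compatibly with faces. The operator $\mathcal S$ is a finite sum of Whitney forms times compositions of radial Poincar\'e operators. Hence all three are bounded in the sup norm on each simplex, by constants depending only on $n$.

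Let $H_G$ be the homotopy operator of $G$, with its sign chosen so that $\id-g^*h_1^*=\dd H_G+H_G\dd$. Define
\[
I\dfn\mathcal Ih_1^*,\qquad W\dfn g^*\mathcal W,\qquad H\dfn H_G+g^*\mathcal Sh_1^*.
\]
Pullbacks by $g$ are smooth by Step~1, and $\id-WI=\dd H+H\dd$ follows from the two homotopy formulas.

On a $q$-simplex $\sigma$, the linear homotopy from $g\circ h_1$ to $\id$ preserves every face. By Stokes' Theorem, $\int_\sigma(g\circ h_1)^*\alpha=\int_\sigma\alpha$ for each $q$-form $\alpha$ on $\sigma$. Hence $IW=\id$.

We check the bounds using \eqref{eq:norms}. By \eqref{eq:h1},
\[
\sup_\sigma|h_1^*U|\lesssim e^{-\min_\sigma\bar\Phi}\|u\|_0,
\]
which bounds $I$. Taking $\sigma=\sigma(t)$ and using \eqref{eq:up} gives $|g^*\mathcal Sh_1^*U|\lesssim e^{-\Phi}\|u\|_0$. By \eqref{eq:G}, $H_GU$ obeys the same bound.

Finally, near $t$ the form $W\tilde c$ is a sum, over faces $\sigma$ of $\sigma(t)$, of $\tilde c(\sigma)$ times a fixed polynomial in the $\lambda_v$ and $\dd\lambda_v$. By \eqref{eq:up}, $|\tilde c(\sigma)|\le Ce^{-\Phi(t)}\|c\|_\infty$. Derivatives of $\lambda_v$ and of $e^{-i\psi}$ cost only powers of $\jx$, which bounds $W$.
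\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of simplices is $\lesssim1$. So $s_+(\delta^q_\xi)\gtrsim1$ means that every $c'$ in the range of $\delta^q_\xi$ has a preimage $c$ with $\|c\|_\infty\lesssim\|c'\|_\infty$. We compare this with Proposition~\ref{prop:est}(2).

Assume the discrete estimate, and let $f$ be $\dd'_\xi$-exact. Then $If=\delta_\xi c$ with $\|c\|_\infty\lesssim\|f\|_0$. The form $u\dfn Wc+Hf$ satisfies $\dd'_\xi u=f$ and $\|u\|_0\lesssim\|f\|_0$.

Conversely, assume $(S_q)$, and let $c'$ be $\delta_\xi$-exact. Then $Wc'=\dd'_\xi u$ with $\|u\|_0\lesssim\|Wc'\|_k\lesssim\|c'\|_\infty$. The cochain $c\dfn Iu$ satisfies $\delta_\xi c=IWc'=c'$ and the required bound.
\end{proof}

\section{Diophantine conditions in every degree}

\subsection{Real-analytic imaginary part}

Here \emph{definable} refers to the structure $\R_{\mathrm{an}}$ of globally subanalytic sets. It is o-minimal, and every definable function of one variable is, near $+\infty$, either zero or asymptotic to a multiple of a rational power \cite{vdd86}.

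We use Shiota's triangulation of functions, in the form of \cite[Theorem~4.5]{coste}, which holds in any o-minimal expansion of a real closed field. It says that a continuous definable function on a closed bounded definable set is affine on the simplices of some definable triangulation. The triangulation can be chosen compatible with finitely many given definable subsets.

\begin{Prop}\label{prop:tri}
If $M$ and $b$ are real-analytic, there is an adapted family with a bounded number of vertices. If moreover $m=1$, a single triangulation serves for all $\xi$, with the primitives of $b$ affine on each simplex.
\end{Prop}

\begin{proof}
Embed $M$ analytically and fix a definable triangulation of it. On each of its closed simplices $\tau$, the tuple $b$ has a bounded definable primitive $B_\tau:\tau\to\R^m$.

\emph{One direction.} Fix $\theta\in S^{m-1}$. Proceeding by decreasing dimension, choose a definable triangulation $T_\tau$ of each $\tau$ that makes $\theta\cdot B_\tau$ affine on simplices. We require it to be compatible with the faces of $\tau$, and with all simplices of the $T_{\tau'}$, $\tau'\supsetneq\tau$, that lie in $\tau$.

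Call \emph{cells} the open simplices of the $T_\tau$ that lie in the relative interior of $\tau$. They partition $M$. The boundary of a cell $D$ is a union of cells of lower dimension. Also, $\bar D$ has the affine structure of a simplex, in which the primitives of $\theta\cdot b$ are affine.

Now triangulate the closed cells by increasing dimension. Suppose $h:|L|\to\partial D$ has been constructed, with the primitives affine on each simplex of $L$. Pick $t_D\in D$ and extend $h$ to the cone over $L$, with a new vertex $v_D$, by
\[
h((1-s)y+sv_D)\dfn(1-s)h(y)+st_D,
\]
using the affine structure of $\bar D$. This is a definable homeomorphism onto $\bar D$, and the primitives are affine on the new simplices. We end with a definable $h_\theta:|K|\to M$ that maps each simplex into some $\tau$, with $\theta\cdot B_\tau\circ h_\theta$ affine there.

\emph{Uniformity.} The construction works for every $\theta$ in every elementary extension of $\R_{\mathrm{an}}$. By the compactness theorem, finitely many complexes $K$ and finitely many formulas with parameters suffice for all $\theta$. We apply definable choice, piecewise continuity of fiberwise continuous families, and cell decomposition \cite[Chapters~3 and~6]{vdd}. They give a finite partition of $S^{m-1}$ into sets $S_i$, each definably homeomorphic to some $\R^{k_i}$. Over $S_i$ the complex is fixed, and $(\theta,y)\mapsto h_\theta(y)$ is definable and continuous.

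Let $S(\rho)\subset S^{m-1}$ be the union of the images of the closed balls of radius $\rho$ in these $\R^{k_i}$. These compact sets increase and exhaust the sphere. So the definable function $\max_\theta\dist(\theta,S(\rho))$ tends to $0$, and is eventually bounded by a negative power of $\rho$.

Let $\eta(\rho)$ be the supremum of those $\eta\le1$ such that, for all $\theta\in S(\rho)$, the maps $h_\theta^{\pm1}$ send points at distance $<\eta$ to points at distance $\le1/\rho$. It is definable, and positive by compactness. Hence it is eventually bounded below by a negative power of $\rho$.

For a fixed large $N_1$ and each $\xi$, we can thus choose $\theta\in S(\jx^{N_1})$ with $\big|\xi-|\xi|\theta\big|\le1$. Let $h_\xi\dfn h_\theta$. The bound on $\eta(\jx^N)$, for $N\ge N_1$, gives (T2). Condition (T3) holds because $(\xi-|\xi|\theta)\cdot B_\tau$ is uniformly bounded. If $m=1$, the triangulation for $\theta=1$ also serves for $\theta=-1$.
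\end{proof}

\begin{Thm}\label{thm:analytic}
Let $M$ and $b$ be real-analytic, let $a$ be smooth, and take any adapted family with a bounded number of vertices. Then $(S_q)$ holds if and only if
\[
\dist\big(w_\xi,\{w\in X_\xi\st\EE_q(w)>\EE_q(\xi)\}\big)\gtrsim1.
\]
Only finitely many sets occur in this condition, and they are semialgebraic.
\end{Thm}

\begin{proof}
There are finitely many possibilities for the numbered complex $K_\xi$ and its order. Let $k\dfn\rank\delta^q_\xi$, so that $s_+(\delta_\xi^q)=s_k(\delta^q(w_\xi))$. By \eqref{eq:rank}, the set in the statement is $\{w\st\rank\delta^q(w)<k\}$. Apply Lemma~\ref{lem:loj} and Theorem~\ref{thm:main}.
\end{proof}

In the next two cases the triangulation disappears from the statement.

\subsection{Real structures}

Let $\mathcal T\cong(S^1)^d\subset\C^d$ be the group of unitary characters of $H_1(M;\Z)/\text{torsion}$. Recall that $z_\xi\in\mathcal T$ is given by $z_\xi(\gamma)=\exp(i\int_\gamma\xi\cdot a)$. We denote by $H^j(\,\cdot\,;z)$ the cohomology of $z$-equivariant cochains, that is, cohomology with the local coefficients defined by $z$.

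Suppose $K_\xi=K$ is independent of $\xi$. Fix a rooted maximal tree in $K$; it closes each edge $vv'$ to a loop $\gamma_{vv'}$. Let $\varphi(v)$ be the integral of $\xi\cdot a$ along the tree from the root to $v$. Multiplying $c(v_0\cdots v_q)$ by $e^{i\varphi(v_0)}$ shows that
\begin{equation}\label{eq:gauge}
\delta_\xi\text{ is unitarily conjugate to }\delta(w),\qquad w_{vv'}=z_\xi(\gamma_{vv'})\,e^{-\int_{vv'}\xi\cdot b}.
\end{equation}

\begin{Thm}\label{thm:real}
Let $\om$ be smooth and real. Then $(S_q)$ holds if and only if \eqref{eq:DC} holds for some $N$, with $z$ ranging over $\mathcal T$.
\end{Thm}

\begin{proof}
Use a single smooth triangulation. The complex $A(z)\dfn\delta\big((z(\gamma_{vv'}))_{v\prec v'}\big)$ computes $H^*(M;z)$, and its entries are polynomials in $z,\bar z$. By \eqref{eq:gauge}, $s_+(\delta^q_\xi)=s_+(A^q(z_\xi))$. Now apply \eqref{eq:rank}, Lemma~\ref{lem:loj} on $\mathcal T$, and Theorem~\ref{thm:main}.
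\end{proof}

Since $\EE_0$ is the indicator function of $1\in\mathcal T$, the case $q=0$ says that $\dist(z_\xi,1)\gtrsim1$ for $\xi\notin\Gamma_{\om}$. This is the condition of \cite{afjr}.

\begin{Cor}
A real structure is globally solvable in every degree if its periods lie in $2\pi\mathbb Q$. The same is true for Lebesgue almost every class $[\om]\in H^1(M;\R)^m$.
\end{Cor}

\begin{proof}
The sets $\{\EE_q\ge k\}$ are real algebraic by \eqref{eq:rank}, so each distance in \eqref{eq:DC} is positive. In the rational case there are finitely many $z_\xi$, and we are done.

Let $Z$ be the finite union of those sets $\{\EE_q\ge k\}$ that differ from $\mathcal T$. Its $\epsilon$-neighborhood has measure $O(\epsilon)$. For $\xi\ne0$, the point $z_\xi$ is Haar distributed when the periods are uniformly distributed modulo $2\pi$. By the Borel--Cantelli Lemma, almost surely $\dist(z_\xi,Z)\ge\jx^{-m-1}$ for all but finitely many $\xi$.
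\end{proof}

\subsection{Corank one}

Let $m=1$, with $M$ and $b$ real-analytic. Let $\Pi\subset\R$ be the group of periods of $b$. As in \cite{bknz,hz17}, consider the minimal covering $\hat M$ on which $b$ has a primitive $B$; its deck group is $\Pi$. For $z\in\mathcal T$ define the twisted Morse numbers and their alternating sums:
\begin{align*}
\mathsf c^\pm_j(z)&\dfn\sum_{r\in\R/\Pi}\dim H^j\big(\{\pm B\ge r\},\{\pm B>r\};z\big),\\
\EE^\pm_q(z)&\dfn\sum_{j\le q}(-1)^{q-j}\mathsf c_j^\pm(z).
\end{align*}
The proof below shows that they are finite.

\begin{Thm}\label{thm:corank1}
In this setting, $(S_q)$ holds if and only if there is $N$ such that, for both signs and all integers $\xi$ with $\pm\xi\ge N$,
\[
\dist\big(z_\xi,\{z\in\mathcal T\st\EE^\pm_q(z)>\EE_q(\xi)\}\big)\ge\jx^{-N}.
\]
\end{Thm}

\begin{proof}
Take $K$ from Proposition~\ref{prop:tri}. We treat $\xi>0$; the other sign is symmetric. The order is then independent of $\xi$. Let $A(z)\dfn\delta(w)$, where $w_{vv'}=z(\gamma_{vv'})$ if $\int_{vv'}b=0$, and $w_{vv'}=0$ otherwise. By \eqref{eq:gauge}, $\delta_\xi$ is unitarily conjugate to $A(z_\xi)+O(e^{-c\xi})$.

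Lift $K$ to $\hat M$. Let $K_{\ge r}$ and $K_{>r}$ be the full subcomplexes on the vertices where $B\ge r$ and $B>r$. Fix a set $\mathcal R$ of representatives of $\R/\Pi$. Each simplex of $K$ has exactly one lift on which $\min B\in\mathcal R$. Deleting a vertex changes $\min B$ only if that vertex is $v_0$ and $B(v_1)>B(v_0)$. This is precisely the term of \eqref{eq:delta} omitted from $A(z)$. Hence $A(z)$ is the direct sum, over $r\in\mathcal R$, of the twisted cochain complexes of the pairs $(K_{\ge r},K_{>r})$.

Since $B$ is affine on simplices, $\{B\ge r\}$ deformation retracts onto $K_{\ge r}$, and $\{B>r\}$ onto $K_{>r}$. Indeed, scaling the other barycentric coordinates to zero and renormalizing does not decrease $B$. By the Five Lemma, $\dim H^j(A(z))=\mathsf c_j^+(z)$.

Let $k\dfn\rank\delta_\xi^q$. By \eqref{eq:rank}, the set in the statement is $\{z\st\rank A^q(z)<k\}$. Moreover,
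\[
s_+(\delta^q_\xi)=s_k(A^q(z_\xi))+O(e^{-c\xi}).
\]
Finitely many $\xi$ do not affect the criterion of Theorem~\ref{thm:main}, so Lemma~\ref{lem:loj} concludes the proof.
\end{proof}

\begin{Rem}\label{rem:psi}
If the zeros of $b$ are non-degenerate, then $\mathsf c^-_j=\mathsf c^+_{n-j}$ is the number of zeros of index $j$, whatever $z$. The criterion becomes $\EE_q^\pm\le\EE_q(\xi)$ for large $\pm\xi$, the reverse of the $q$-th Morse--Novikov inequality. No small denominators occur.

If instead $\om=i\,\dd B$ with $B$ real-analytic on $M$, the exact sequences of pairs give
\[
\EE^\pm_q(1)-\EE_q(\xi)=\sum_r\dim\ker\big(H_q(\{\pm B>r\};\C)\to H_q(\{\pm B\ge r\};\C)\big).
\]
Thus $(S_q)$ holds if and only if all the maps $H_q(\{\pm B>r\};\C)\to H_q(M;\C)$ are injective. This is the kind of condition introduced in \cite{treves,cah}; compare also \cite{lnv}.
\end{Rem}

\section{Smooth structures in the first and last degrees}\label{sec:first}

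Now $\om$ is any smooth complex structure, of any corank. For a piecewise smooth path $\gamma:[0,1]\to M$, put $\hol(\gamma)\dfn\exp(i\int_\gamma\xi\cdot\om)$. We call $\gamma$ \emph{$(\xi,N)$-admissible} if its length is at most $\jx^N$ and
\[
\int_{\gamma|_{[0,s]}}\xi\cdot b\ge-N\log\jx,\qquad\forall s\in[0,1].
\]

\begin{Thm}\label{thm:first}
Each of $(S_0)$ and $(S_{n-1})$ is equivalent to the conjunction of the following conditions.
\begin{enumerate}
\item[(a)] For every $\xi\in\Gamma_{\om}$, the sets $\{\Phi>r\}$, $r\in\R$, are connected or empty, where $\Phi$ is a primitive of $\xi\cdot b$ on $M$.
\item[(b)] There is $N$ such that, for every $\xi\notin\Gamma_{\om}$ and $t\in M$, some $(\xi,N)$-admissible path $\gamma$ starting at $t$ satisfies one of the following:
\[
\int_\gamma\xi\cdot b\ge1;\qquad\text{or}\qquad\gamma\text{ is closed and }|\hol(\gamma)-1|\ge\jx^{-N}.
\]
\end{enumerate}
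Moreover, $\dd'$ is globally hypoelliptic on functions if and only if $\Gamma_{\om}=\{0\}$ and {\rm(b)} holds.
\end{Thm}

\begin{proof}
By Corollary~\ref{cor:dual} it suffices to consider $(S_0)$. We use the triangulations of Lemma~\ref{lem:fine}. For $\xi\in\Gamma_{\om}$, let $E$ be a solution of $\dd'_\xi E=0$ with $|E|=e^\Phi$.

\emph{Sufficiency.} Let $\dd'_\xi u=f$. Integrating along a $(\xi,N)$-admissible path gives
\begin{equation}\label{eq:path}
|\hol(\gamma)u(\gamma(1))-u(\gamma(0))|=\Big|\int_0^1\hol(\gamma|_{[0,s]})\,f(\gamma'(s))\,\dd s\Big|\le\jx^{2N}\|f\|_0.
\end{equation}
If $\xi\notin\Gamma_{\om}$, apply (b) at a maximum point of $|u|$. The left side of \eqref{eq:path} is then at least $(1-e^{-1})\|u\|_0$, or at least $\jx^{-N}\|u\|_0$. Hence $\|u\|_0\lesssim\|f\|_0$.

If $\xi\in\Gamma_{\om}$, subtract a multiple of $E$ so that $u$ vanishes at a maximum point $t_0$ of $\Phi$. By (a), any $t$ is joined to $t_0$ by a path in $\{\Phi>\Phi(t)-1\}$. The closed simplices meeting it form a connected subcomplex on which $\Phi\ge\Phi(t)-2$. Inside it, join $t$ to $t_0$ by two segments and a simple edge path. This path is admissible for an $N$ independent of $\xi$ and $t$, so \eqref{eq:path} gives $\|u\|_0\lesssim\|f\|_0$ again. Proposition~\ref{prop:est} yields $(S_0)$.

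\emph{Necessity of {\rm(a)}.} This is the classical argument. Suppose $t_1,t_2$ lie in different components of $\{\Phi>r\}$, and choose $r<r'<r''\dfn\min\{\Phi(t_1),\Phi(t_2)\}$. Take $\chi\in\cinfty(M)$ locally constant on $\{\Phi>r'\}$, with $\chi(t_1)=1$ and $\chi(t_2)=0$. For $j\ge1$,
\[
f_j\dfn\dd'_{j\xi}(E^j\chi)=E^j\dd\chi,\qquad\|f_j\|_k\le C_kj^ke^{jr'}.
\]
Every preimage of $f_j$ is $E^j(\chi+\mathrm{const})$, and has sup norm at least $e^{jr''}/2$. This contradicts Proposition~\ref{prop:est}(2).

\emph{Necessity of {\rm(b)}.} For $\xi\notin\Gamma_{\om}$ the map $\delta^0_\xi$ is injective. By Theorem~\ref{thm:main} there is $N_0$ such that
\begin{equation}\label{eq:inj}
\|c\|_\infty\le\jx^{N_0}\|\delta^0_\xi c\|_\infty.
\end{equation}
Take $N\ge N_0+3$ so large that edge paths with at most twice as many edges as $K_\xi$ has vertices have length $\le\jx^N$. Suppose that, starting from some vertex $v_*$, there is no admissible path with $\int\xi\cdot b\ge2$ and no admissible loop with $|\hol-1|\ge\jx^{-N}$.

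For a tree $T\ni v_*$ in the $1$-skeleton, let $\gamma_v$ be its path from $v_*$ to $v$, and $\beta(v)\dfn\int_{\gamma_v}\xi\cdot b$. Choose $T$ maximal subject to $\beta\ge1-N\log\jx$ at all its vertices. The $\gamma_v$ are admissible, so $\beta<2$. Define $c(v)\dfn\hol(\gamma_v)^{-1}$ on $T$, and $c\dfn0$ elsewhere. Then $c(v_*)=1$, and $|c(v)|=e^{\beta(v)}\le e^2$ on $T$.

If an edge has exactly one endpoint $v$ in $T$, maximality gives $\beta(v)<2-N\log\jx$. So $|\delta^0_\xi c|\le e^2\jx^{-N}$ on it.

If both endpoints are in $T$, name them $v,v'$ so that the loop $\ell\dfn\gamma_v\cdot vv'\cdot\gamma_{v'}^{-1}$ has $\int_\ell\xi\cdot b\ge0$. Then $\ell$ is admissible, and
\[
|\hol(vv')c(v')-c(v)|=|c(v)|\,|\hol(\ell)-1|\le e^2\jx^{-N}.
\]
The left side bounds $|\delta^0_\xi c|$ on that edge, for either order of $v,v'$. Now \eqref{eq:inj} gives $1\le e^2/8$, which is false.

So a path of one of the two kinds starts at every vertex. Given $t\in M$, join it by a segment to a vertex of a simplex containing it. Prefix this segment to the path, or conjugate the loop by it. After a fixed increase of $N$, this proves (b).

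\emph{Hypoellipticity.} If $\Gamma_{\om}=\{0\}$, taking Fourier coefficients shows that $\dd'$ kills only constants, and (F3) applies. If $0\ne\xi\in\Gamma_{\om}$, normalize $\max|E|=1$. Then $\sum_{j\ge1}e^{ijx\xi}E^j$ is a non-smooth distribution killed by $\dd'$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Calculations on a mapping torus}

Let $A\in\mathrm{SL}_4(\Z)$ be the companion matrix of the Salem polynomial $X^4-X^3-X^2-X+1$. Its roots satisfy $X+X^{-1}=(1\pm\sqrt{13})/2$. They are $\lambda^{\pm1}$ with $\lambda>1$, and $\alpha^{\pm1}$ with $\alpha=e^{2\pi i\vartheta}$ on the unit circle and not a root of unity.

Write $\|\cdot\|_\Z$ for the distance to $\Z$. The Baker--Feldman bound for linear forms in logarithms \cite[Theorem~3.1]{baker}, applied to $\log\alpha$ and $\log(-1)$, gives $N_0$ such that
\begin{equation}\label{eq:baker}
\|k\vartheta\|_\Z\ge k^{-N_0},\qquad k\ge2.
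\end{equation}
Let $M$ be the mapping torus of $A:\TT^4\to\TT^4$, with projection $s:M\to\R/\Z$. It is an oriented $5$-manifold with $\dim H^1_{\mathrm{dR}}(M)=1$. Consider the real structures of corank one given by $\om=2\pi\kappa\,\dd s$, $\kappa\in\R$.

\begin{Prop}
\hfill
\begin{enumerate}
\item For $\kappa=\vartheta$, every $(S_q)$ holds and $\dim H^1_{\dd'}(\cinfty(\Omega))=3$.
\item For some $\kappa$, $(S_q)$ holds exactly when $q\in\{1,3\}$.
\item For some $\kappa$, $(S_q)$ holds exactly when $q\in\{0,2,4\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Here $\mathcal T=S^1$ and $z_\xi=e^{2\pi i\xi\kappa}$. The matrix $\Lambda^jA$ is diagonalizable, with spectrum invariant under inversion. Let $k_j(z)$ be the multiplicity of $z$ in that spectrum. The Wang sequence gives $\dim H^j(M;z)=k_j(z)+k_{j-1}(z)$, so $\EE_q=k_q$.

On $S^1$, the support of $k_q$ is $\{1\}$ for even $q$. For odd $q$, it is the indicator function of $\{\alpha^{\pm1}\}$. By Theorem~\ref{thm:real} and the symmetry $\xi\mapsto-\xi$:
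\begin{itemize}
\item for even $q$, $(S_q)$ says that the non-zero $\|\xi\kappa\|_\Z$ are $\gtrsim1$;
\item for odd $q$, $(S_q)$ says that the non-zero $\|\xi\kappa-\vartheta\|_\Z$ are $\gtrsim1$.
\end{itemize}

(1) Both conditions follow from \eqref{eq:baker}. Also, $\dim H^1_\xi=k_1(\alpha^\xi)+k_0(\alpha^\xi)$ equals $1$ for $\xi\in\{0,\pm1\}$ and $0$ otherwise. Apply (F4).

(2) Let $Q_j\dfn2^{j!}$ and $\kappa\dfn\sum_{j\ge1}Q_j^{-1}$. This is a Liouville number, so the even condition fails. Let $Q_j^{1/2}\le|\xi|<Q_{j+1}^{1/2}$. Then $\xi\kappa$ lies within $2Q_{j+1}^{-1/2}$ of $Q_j^{-1}\Z$. By \eqref{eq:baker}, that set is at distance at least $Q_j^{-N_0-1}$ from $\vartheta$. For large $j$ we get $\|\xi\kappa-\vartheta\|_\Z\ge\frac12|\xi|^{-2N_0-2}$.

(3) Choose inductively $\kappa_j\in(\vartheta+\Z)/Q_j$ with $1\le Q_{j+1}(\kappa_{j+1}-\kappa_j)<2$, and let $\kappa\dfn\lim\kappa_j$. Then $0<\kappa-\kappa_j\le4/Q_{j+1}$. Hence $0<\|Q_j\kappa-\vartheta\|_\Z\le4Q_j^{-j}$ for large $j$, and the odd condition fails.

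Put $\epsilon\dfn1/(2N_0+2)$. For $Q_j^\epsilon\le\xi<Q_{j+1}^\epsilon$ and $j$ large,
\[
\|\xi\kappa\|_\Z\ge\frac{\|\xi\vartheta\|_\Z}{Q_j}-\frac{4\xi}{Q_{j+1}}\ge\frac{\xi^{-N_0}}{2Q_j}\ge\frac12\,\xi^{-N_0-1/\epsilon}.
\]
So the even condition holds.
\end{proof}

Item (1) disproves the finiteness conjecture of \cite{afjr}.

\subsection{On homological conditions for smooth structures}

By Remark~\ref{rem:psi}, the following cannot happen for a real-analytic function. The construction uses the exponential distortion of a long neck built from a hyperbolic toral automorphism, a device familiar from Gromov's quantitative topology.

\begin{Prop}\label{prop:smooth}
There is $B\in\cinfty(S^9;\R)$ such that $H_1(\{\pm B>r\};\C)=0$ for all $r\in\R$, while $(S_1)$ fails for $\om=i\,\dd B$.
\end{Prop}

\begin{proof}
\emph{Long spheres.} Let $F\dfn\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\mathsf e(y)\dfn(e^{iy_1},e^{iy_2})$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac12,1]$. Fix also $\chi^\bullet\in\cinfty_c((0,1))$ equal to $1$ on $[\frac13,\frac23]$. The maps
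\[
P_\pm(s,y)\dfn\big(s,\ \chi(s)\mathsf e(y)+\chi(1-s)\mathsf e(F^{\pm1}y),\ \chi^\bullet(s)\mathsf e(y)\big)
\]
embed $[0,1]\times\TT^2$ in $\R\times\C^2\times\C^2=\R^9$. Near both ends their images are products of an interval with the same torus.

Place $L$ translates of the image of $P_-$ end to end, followed by $L$ translates of that of $P_+$. We obtain an embedded $[0,2L]\times\TT^2$, with global coordinates $(s,y)$ in which the slice $s=j$ is parametrized by $\mathsf e(F^{-\min(j,2L-j)}y)$. Close its left end with the solid torus
\[
\{(s,\varrho(s)e^{iy_1},e^{iy_2},0)\st-1\le s\le0\},
\]
where $\varrho>0$ on $(-1,0]$, $\varrho=1$ near $0$, and $\varrho=\sqrt{1+s}$ near $-1$. Close the right end likewise, collapsing $y_2$ instead. The result $Y_L$ is diffeomorphic to $S^3$.

Since $Y_L$ consists of translates of four fixed pieces in consecutive slabs, it has a tubular neighborhood of radius $3\rho$ independent of $L$. The derivatives of the projection $p$ onto $Y_L$ are bounded there independently of $L$.

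Let $\zeta$ be the $1$-form $\dd y_1$ on $[0,2L]\times\TT^2$, cut off inside the two caps in a way independent of $L$. Then $\|\zeta\|_k\le C_k3^L$, whereas $\|\dd\zeta\|_k\le C_k$. The loop $\gamma$ given by $s=L$, $y=F^L(\tau,0)$, $0\le\tau\le2\pi$, has length $2\pi$, and
\[
\int_\gamma\zeta=2\pi(F^L)_{11}\ge2\pi\,2^L.
\]
Let $\hat\zeta$ be $p^*\zeta$ times a fixed cutoff function of $\dist(\cdot,Y_L)$, equal to $1$ up to $\rho$ and to $0$ beyond $2\rho$. Let $\beta_L\dfn\beta(\dist(\cdot,Y_L)^2)$, where $\beta$ is smooth, decreases strictly from $1$ to $0$ on $[0,\rho^2]$, and vanishes afterwards.

\emph{The function.} Shrink the $L$-th tube by a factor $cL^{-4}$ and move it into the ball of radius $L^{-3}/10$ centered at $(1/L,0,\dots,0)$. These balls are disjoint. Transport all objects along; $\mathscr C^k$ norms grow only by powers of $L$. Thus
\[
B\dfn\sum_{L\ge1}\varepsilon_L\beta_L,\qquad\varepsilon_L\dfn e^{-\sqrt L},
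\]
is smooth on $S^9=\R^9\cup\{\infty\}$.

A set $\{B>r\}$ is $S^9$ or a disjoint union of open tubes around $3$-spheres. A non-empty set $\{B<r\}$ is the complement of finitely many disjoint closed tubes, possibly of radius zero. It is simply connected by general position, since the cores have codimension $6$. So all these sets have $H_1=0$.

\emph{Failure of the estimate.} Take $\xi\dfn\lceil2L/\varepsilon_L\rceil$ and
\[
f\dfn\dd'_\xi\big(e^{\xi(B-\varepsilon_L)}\hat\zeta\big)=e^{\xi(B-\varepsilon_L)}\dd\hat\zeta.
\]
On $\supp\beta_L$ the exponent is non-positive and $\dd\hat\zeta=p^*\dd\zeta$. On the rest of $\supp\hat\zeta$ the exponential equals $e^{-\xi\varepsilon_L}\le3^{-L}$. Hence $\|f\|_k\lesssim1$ for every $k$.

Suppose $\dd'_\xi u=f$. On $Y_L$ we have $B=\varepsilon_L$, so $\dd u$ and $\dd\zeta$ agree when pulled back to $Y_L$. Since $\gamma$ bounds in $Y_L$, it follows that $\int_\gamma u=\int_\gamma\zeta$, and so $\|u\|_0\ge c\,2^L$. But $\xi=e^{O(\sqrt L)}$, so Proposition~\ref{prop:est}(2) fails.
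\end{proof}

\begin{Rem}
Homological conditions on semilevel sets are presented as sufficient for smooth data in \cite{treves,cah}, as are conditions on fibers for the local problem in \cite{coh}. In intermediate degrees, Proposition~\ref{prop:smooth} appears to be at odds with those statements. We have not examined their hypotheses and proofs closely enough to locate the discrepancy. No proof above uses those results, and no other result of this paper depends on Proposition~\ref{prop:smooth}.
\end{Rem}

\end{document}
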